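\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jsZ}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tens}{\otimes}
\newcommand{\dsum}{\oplus}
\newcommand{\Cu}{\mathcal{C}u}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ped}{Ped}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Fl}{Fl}

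\begin{document}
\title[Perforation with prescribed Elliott invariant]{Perforation for simple $C^*$-algebras with prescribed Elliott invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every stably finite classifiable $C^*$-algebra, stably projectionless or not, is shown to embed into a simple approximately subhomogeneous algebra $A$ of stable rank one in such a way that:
\begin{enumerate}
\item the embedding induces an isomorphism of Elliott invariants,
\item the Cuntz semigroup of $A$ is not almost unperforated, and
\item the radius of comparison of $A$ is any prescribed element of $(0,\infty]$.
\end{enumerate}
In particular, there are continuum many such algebras with the invariant of the Razak--Jacelon algebra, of the Jiang--Su algebra, or of any given UHF algebra.
The examples of infinite radius also fail the corona factorization property.
\end{abstract}

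\maketitle

\section{Introduction}

A simple, separable, nuclear $C^*$-algebra is called classifiable if it satisfies the universal coefficient theorem and absorbs the Jiang--Su algebra $\jsZ$.
Such algebras are determined by their Elliott invariant, which consists of $K$-theory and traces; see \cite{GLN,EGLN,TWW,GL4} for the stably finite case.
For non-elementary simple separable nuclear algebras, $\jsZ$-stability is equivalent to finite nuclear dimension \cite{CETWW,CE} and, by recent preprints that are not used here, to strict comparison \cite{OpenAI,EHSSTW}.
It has long been known that the hypothesis of $\jsZ$-stability cannot be dropped.
One can still ask for which values of the invariant it is needed.

The known non-$\jsZ$-stable examples have rather special invariants.
The first are due to Villadsen \cite{V1,V2}, and they have perforated $K_0$-groups.
Toms moved the perforation into the Cuntz semigroup, where the Elliott invariant does not detect it \cite{Toms:annals}.
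He also realized every positive real number as a radius of comparison, with one fixed invariant \cite[Theorem 5.11]{Toms:comparison}.
Finer families of unital examples appear in \cite{ELN,HP}.
Tikuisis constructed a simple stably projectionless approximately subhomogeneous algebra whose Cuntz semigroup is not almost unperforated \cite[Theorem 4.1]{Tik}.
That theorem prescribes neither the traces, the stable rank nor the radius of comparison.

The main result of this paper, Theorem \ref{MainThm}, is that the perforation found in \cite{Tik} occurs at \emph{every} stably finite value of the classifying invariant.
Given a stably finite classifiable algebra $B$ and $r \in (0,\infty]$, we construct a simple approximately subhomogeneous algebra $A \supseteq B$ with this perforation, with the same Elliott invariant as $B$, with stable rank one, and with radius of comparison exactly $r$.
As far as we know, the existence of a non-$\jsZ$-stable, non-elementary example is new already for the invariants of the Razak--Jacelon algebra $\W$ \cite{Jacelon}, of $\jsZ$, and of the CAR algebra.
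We also know of no earlier such example that has both stable rank one and a unique trace.

Small trace spaces are the first difficulty.
The constructions of \cite{V1,Toms:annals,Tik} use diagonal maps consisting mostly of coordinate projections, and these produce many traces.
Indeed, a simple unital approximately homogeneous algebra with diagonal maps and countably many extreme traces has strict comparison \cite{Niu}.
Villadsen obtained a unique trace in \cite{V2} by twisting point evaluations with line bundles, but those algebras have perforated $K_0$ and higher stable rank.
Here we let a few coordinate projections act on mutually orthogonal lines in $\C^k$, let a point evaluation act on the orthogonal complement, and allow the lines to range over a flag manifold.
Such a map is close to a point evaluation on traces, and yet it preserves a nonzero Euler class.
We alternate these maps with diagonal ones, which give stable rank one by the method of Elliott, Ho and Toms \cite{EHT}.
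The Euler class obstruction is Villadsen's, and the idea of hiding it inside a contractible space is Toms'.

The second difficulty is to do this over an arbitrary $B$.
Tensoring with $B$ is of no use, since the result is $\jsZ$-stable.
Instead, we perturb an inductive system for $B$ until a chosen trace is almost concentrated on finitely many irreducible representations of each stage.
We then attach a cone to the spectrum at each of these representations.

Section \ref{Prelim} collects the results that we quote.
The perturbation of the inductive system is carried out in Section \ref{Structure}.
Section \ref{Perforation} contains the main theorem and the construction.
The radius of comparison is computed in Section \ref{Radius}, where the proof is completed.

\section{Preliminaries}
\label{Prelim}

We write $A^\sim$ for $A$ with a new unit adjoined, even if $A$ is unital.
Irreducible representations are nonzero; other representations may be degenerate.

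\subsection{Traces and the Cuntz semigroup}
By a \textbf{trace} on $A$ we mean a densely finite, lower semicontinuous trace, extended to $A \tens \K$ in the usual way.
The cone $T(A)$ of traces carries the topology of pointwise convergence on the Pedersen ideal $\Ped(A)$.
If $A$ is simple and separable and $0 \neq h \in \Ped(A)_+$, then $\{\lambda : \lambda(h)=1\}$ is a compact metrizable base for $T(A)$ \cite{TT}.
Traces on an inductive limit correspond to compatible sequences of traces on the finite stages \cite[Section 3]{ERS}.

We write $\precsim$ for Cuntz subequivalence, $\Cu(A)$ for the semigroup of Cuntz classes in $(A \tens \K)_+$, and $\ll$ for compact containment.
If $A = \varinjlim (A_i,\phi_i^j)$, then the following hold \cite{CEI}.
\begin{enumerate}
\item[{\bf L1}] Each element of $\Cu(A)$ has the form $\sup_i [\phi_i^\infty(a_i)]$, where $a_i$ is a positive matrix over $A_i$ and $[\phi_i^{i+1}(a_i)] \ll [a_{i+1}]$.
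\item[{\bf L2}] If $\phi_i^\infty(a) \precsim \phi_i^\infty(b)$ and $\delta>0$, then $\phi_i^j((a-\delta)_+) \precsim \phi_i^j(b)$ for all large $j$.
\end{enumerate}

For $x=[a] \in \Cu(A)$ put $d_\lambda(x) = d_\lambda(a) = \lim_n \lambda(a^{1/n})$.
This is lower semicontinuous and affine in $\lambda$.
If $A$ is simple and exact, the functionals on $\Cu(A)$ that take some value in $(0,\infty)$ are exactly the $d_\lambda$ with $\lambda \neq 0$ \cite{Haagerup,ERS}.
Suppose also that $0 \neq e \in (A \tens \K)_+$ and that $d_\lambda(e)<\infty$ for all $\lambda$.
The \textbf{radius of comparison} $\rc(\Cu(A),[e])$ of \cite{BRTTW,Tik} is then the infimum of the numbers $r>0$ with the following property.
\begin{enumerate}
\item[{\bf RC}] If $x,y \in \Cu(A)$ and $d_\lambda(x) + r\,d_\lambda(e) < d_\lambda(y)$ for all nonzero $\lambda \in T(A)$, then $x \leq y$.
\end{enumerate}

\subsection{Subhomogeneous algebras}
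Every trace on a separable subhomogeneous algebra is an integral of the traces $\Tr \circ \pi$, with $\pi$ irreducible \cite[8.8]{Dixmier}.
So a linear inequality between quantities $\Tr \pi(a)$ and $\rank \pi(b)$ that holds for all irreducible $\pi$ also holds between the corresponding $\lambda(a)$ and $d_\lambda(b)$.
For example, suppose that $h \geq 0$ and that every irreducible $\pi$ has dimension at most $N$ and satisfies $\|\pi(h)\|=1$. Then
\begin{equation}\label{Bounded}
\|\lambda\| \leq N\lambda(h) \quad \text{for every trace } \lambda.
\end{equation}

A \textbf{recursive subhomogeneous algebra}, in the nonunital sense of \cite[Definition 3.1]{Tik}, is obtained from $0$ by finitely many steps of the form
\begin{equation}\label{Pullback}
C' \ \rightsquigarrow\ C = \{(c,f) \in C' \dsum C(\Omega,M_n) : f|_{\Omega^{(0)}} = \rho(c)\}.
\end{equation}
Here $\Omega^{(0)}$ is a closed subset of the compact Hausdorff space $\Omega$, and $\rho\colon C' \to C(\Omega^{(0)},M_n)$ is any $*$-homomorphism.
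A separable subhomogeneous algebra has such a decomposition with all $\dim \Omega \leq d$ if and only if each space $\Prim_n$ of $n$-dimensional irreducible representations has dimension at most $d$.
This is a theorem of Phillips, extended to the nonunital case in \cite[Corollary 3.3]{Tik}.

\begin{thm}[{\cite[Theorem 4.6]{Toms:comparison}}]\label{TomsThm}
Let $a,b$ be positive matrices over a separable recursive subhomogeneous algebra.
Suppose that
\[ \rank a(x) + \tfrac12 \dim \Omega \leq \rank b(x) \]
for each space $\Omega$ in a decomposition and each $x \in \Omega \setminus \Omega^{(0)}$.
Then $a \precsim b$.
\end{thm}

Toms proves this for unital algebras, with $\frac12(\dim \Omega-1)$ in place of $\frac12 \dim \Omega$.
The version above follows by unitizing.
This adds a one-point space to the decomposition, at which his hypothesis reads $-\frac12 \leq 0$.

\subsection{Classifiable algebras}
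The \textbf{Elliott invariant} of $A$ consists of the scaled ordered group $K_0(A)$ (with the class of the unit, if there is one), the group $K_1(A)$, the cone $T(A)$ with the function $\lambda \mapsto \|\lambda\| \in [0,\infty]$, and the pairing between $K_0(A)$ and $T(A)$.
A classifiable algebra is stably finite exactly when it has a nonzero trace; this includes the stably projectionless case.

\begin{thm}\label{Known}
Let $B$ be a stably finite classifiable $C^*$-algebra.
\begin{enumerate}
\item Among such algebras, $B$ is determined by its Elliott invariant \cite{GLN,EGLN,TWW,CETWW,CE,GL4}.
\item $B$ is stably isomorphic to an inductive limit of algebras
\[ \{(a,f) \in F \dsum C([0,1],E) : f(0)=\beta_0(a),\ f(1)=\beta_1(a)\}. \]
Here $E$ is finite-dimensional, $F$ is a finite direct sum of algebras $PM_n(C(Z))P$ with $Z$ a finite CW complex of dimension at most $3$, and $\beta_0,\beta_1\colon F \to E$ are $*$-homomorphisms.
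\item $B$ has stable rank one \cite{Rordam:Z,FLL} and strict comparison \cite{Rordam:Z}.
\item Every lower semicontinuous affine function from a compact base of $T(B)$ to $(0,\infty]$ has the form $\lambda \mapsto d_\lambda(x)$ with $x \in \Cu(B)$ \cite[Section 6]{ERS}, \cite{TT}.
\end{enumerate}
\end{thm}

Part (ii) combines (i) with the range theorems of \cite{Elliott,GLN,GL3}.
Models of exactly this form, in both the unital and the stably projectionless case, are described in \cite[Sections 2 and 3]{Li}.
We do not assume that the connecting maps are injective.

\section{Inductive limit structure of stably finite classifiable algebras}
\label{Structure}

\subsection{Cell algebras and collars}

\begin{defn}
A \textbf{cell algebra} is a recursive subhomogeneous algebra built by steps \eqref{Pullback} in which $\Omega$ is the closed unit ball of $\mathbb R^m$, for some $0 \leq m \leq 3$, and $\Omega^{(0)}$ is its boundary (empty if $m=0$).
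\end{defn}

The building blocks in Theorem \ref{Known} (ii) are cell algebras, because vector bundles over balls are trivial.

\begin{defn}
Let $\kappa\colon C \to D$ be a $*$-homomorphism and let $s\colon C \to M_n$ be an irreducible representation.
A \textbf{collar} for $s$ along $\kappa$ is a $*$-homomorphism $\omega\colon C_0((0,1],M_n) \to D$ such that
\[ \kappa(c)\,\omega(F) = \omega(s(c)F) \qquad (c \in C,\ F \in C_0((0,1],M_n)). \]
We write $\bar\omega := \omega(\id_{(0,1]} \tens 1_n)$.
\end{defn}

Taking adjoints gives $\omega(F)\kappa(c) = \omega(Fs(c))$, so $\bar\omega$ commutes with $\kappa(C)$.
Collars for inequivalent representations $s,s'$ have orthogonal ranges, as one sees by using an element $c$ with $s(c)=1$ and $s'(c)=0$.

\begin{lemma}\label{Flatten}
Let $C$ be a cell algebra, $\lambda$ a bounded trace on $C$, $G \subset C$ a finite set, and $\e>0$.
Then there are
\begin{enumerate}
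\item a point-norm continuous path $(\kappa_t)_{t \in [0,1]}$ of endomorphisms of $C$, with $\kappa_0=\id$ and $\|\kappa_t(c)-c\|<\e$ for all $c \in G$ and all $t$, and
\item a finite set $S$ of inequivalent irreducible representations of $C$, with collars $\omega_s$ along $\kappa_1$, such that $\sum_{s \in S} \lambda(\bar\omega_s) > \|\lambda\|-\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of cells.
The case $C=0$ is trivial, and so is adding a direct summand $M_n$.
Let $C$ be as in \eqref{Pullback}, where $\Omega$ is the unit ball of $\mathbb R^m$ and $m \geq 1$.
Then
\[ \lambda(c,f) = \lambda'(c) + \int \Tr f \,d\mu, \qquad \|\lambda\| = \|\lambda'\| + n\|\mu\|, \]
for a bounded trace $\lambda'$ on $C'$ and a finite measure $\mu$ on the open ball.
Apply the inductive hypothesis to $\lambda'$, the image of $G$ and $\e/2$, to get $\kappa'_t$, $S'$ and $\omega'_s$.

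Choose $\delta>0$ so that $\|f(x)-f(y)\|<\e/2$ whenever $(c,f) \in G$ and $|x-y| \leq 2\delta$.
Choose disjoint nonempty compact subsets $K_1,\dots,K_p$ of the open ball, of diameter less than $\delta$, with $\sum_l \mu(K_l) > \|\mu\|-\e/(2n)$.
Pick $x_l \in K_l$.
Take open neighbourhoods $O_l$ of $K_l$ and $O$ of $\partial\Omega$, with disjoint closures, such that $|x-x_l| \leq 2\delta$ on $O_l$ and $(1+2\delta)|x| \geq 1+\delta$ on $O$.
By Tietze's theorem there is a continuous $v\colon \Omega \to \mathbb R^m$ with $|v| \leq 2\delta$, such that $v(x)=x_l-x$ on $O_l$ and $v(x)=2\delta x$ on $O$.

For $(c,f) \in C$ and $t \in [0,1]$, extend $f$ to a continuous function $f^t$ on $\mathbb R^m$ by
\[ f^t(y) := \rho\big(\kappa'_{\min\{t,(|y|-1)/\delta\}}(c)\big)(y/|y|) \qquad (|y| \geq 1), \]
and set
\[ \kappa_t(c,f) := \big(\kappa'_t(c),\ x \mapsto f^t(x+tv(x))\big). \]
For $x \in \partial\Omega$ the second component equals $\rho(\kappa'_t(c))(x)$.
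So this is a continuous path of endomorphisms of $C$, starting at the identity.
If $(c,f) \in G$, then $f^t(x+tv(x))$ is within $\e/2$ of the value of $f$ at the point of $\Omega$ nearest to $x+tv(x)$.
That point is within $2\delta$ of $x$, and (i) follows.

The second component of $\kappa_1(c,f)$ equals $f(x_l)$ on $O_l$, and equals $\rho(\kappa'_1(c))(x/|x|)$ at $x \in O$.
Choose continuous functions $\chi_l,\chi\colon \Omega \to [0,1]$, supported in $O_l$ and $O$, and equal to $1$ on $K_l$ and $\partial\Omega$ respectively.
Then $F \mapsto (0,F \circ \chi_l)$ is a collar along $\kappa_1$ for evaluation at $x_l$, where we put $F(0)=0$.
For $s \in S'$, viewed as a representation of $C$, a collar along $\kappa_1$ is
\[ F \mapsto \Big(\omega'_s(F),\ x \mapsto \rho\big(\omega'_s(F(\chi(x)\,\cdot\,))\big)(x/|x|)\Big), \]
the second component being $0$ outside $O$.
For these collars the sum in (ii) is at least $\sum_{s \in S'} \lambda'(\bar\omega'_s) + n\sum_l \mu(K_l) > \|\lambda\|-\e$.
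\end{proof}

\subsection{Nearly atomic traces on the finite stages}
Let $S$ be a finite set of inequivalent finite-dimensional irreducible representations of $C$, and let $\lambda$ be a bounded trace on $C$.
Cutting by the central supports in $C^{**}$ of the members of $S$ gives a decomposition
\[ \lambda = \sum_{s \in S} w_s(\lambda) \Tr \circ s + \lambda^{S}. \]
Here $w_s(\lambda)$ is the largest $w \geq 0$ with $w \Tr \circ s \leq \lambda$, and the remainder $\lambda^S$ is a trace.
The map $\lambda \mapsto \lambda^S$ is linear and order preserving.

\begin{prop}\label{System}
Let $B$ be a simple inductive limit of cell algebras, and let $\tau \in T(B)$.
Then there are subhomogeneous subalgebras $C_1 \subseteq C_2 \subseteq \cdots$ with dense union in $B$, a positive contraction $h \in \Ped(C_1)$, and finite sets $S_i$ of inequivalent irreducible representations of $C_i$, such that for every $i$:
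\begin{enumerate}
\item $\dim \Prim_n(C_i) \leq 3$ for all $n$, and $\|\pi(h)\|=1$ for every irreducible representation $\pi$ of $C_i$;
\item each $s \in S_i$ has a nonzero collar along the inclusion $C_i \to C_{i+1}$;
\item $\|(\tau|_{C_i})^{S_i}\| \leq 2^{-i}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $B = \varinjlim (B_i,\iota_i^j)$ with cell algebras $B_i$.
We first pass to ideals, as in \cite[Proposition 3.6]{Tik}.
The algebra $B \tens \mathcal O_2 \tens \K$ contains a nonzero projection \cite{BC}, which we may assume comes from a projection $p \in B_1 \tens \mathcal O_2 \tens \K$.
Let $J_i$ be the ideal of $B_i$ whose spectrum consists of those $\pi$ for which $\pi \tens \id$ does not annihilate the image of $p$.
Then $B = \varinjlim J_i$, the spectrum of $J_1$ is compact, and every irreducible representation of $J_i$ is nonzero on the image of $J_1$.

An ideal $J$ defined in this way in a cell algebra is again a cell algebra.
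To see this, consider a step \eqref{Pullback}, and let $J'$ be the corresponding ideal of $C'$.
The norm of the projection is constant on the connected space $\Omega$.
If it is $1$, then $J$ is the pullback formed from $\rho|_{J'}$.
If it is $0$, then $\rho(J')=0$ and $J \cong J'$.

We may therefore assume that $B_i=J_i$.
By \cite[Proposition 3.5]{Tik} and functional calculus, there are positive contractions $h,h' \in \Ped(B_1)$ with $h'h=h$ and $\|\pi(h)\|=1$ for every nonzero representation $\pi$ of $B_1$.
We use the same letters for their images in $B_i$.
Let $N_i$ be the largest dimension of an irreducible representation of $B_i$.
Then \eqref{Bounded} holds on $B_i$ with $N=N_i$.

We claim that for $y \in (B_i)_+$, the number $\tau(\beta(y))$ depends continuously on the $*$-homomorphism $\beta\colon B_i \to B$ at $\beta_0 := \iota_i^\infty$, in the point-norm topology.
Indeed, if $\|\beta(h')-\beta_0(h')\|<\frac12$, then $\beta(h) \precsim (\beta(h')-\frac12)_+ \precsim \beta_0(h')$.
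By \eqref{Bounded}, this gives $\|\tau\beta\| \leq N_i\|\tau\beta_0\|$.
The claim now follows from
\[ |\tau(\beta(y))-\tau(\beta_0(y))| \leq \|\beta(y)-\beta_0(y)\| \big(d_\tau(\beta(y))+d_\tau(\beta_0(y))\big). \]

Apply Lemma \ref{Flatten} successively to the traces $\tau\iota_i^\infty$ on $B_i$, with finite sets $G_i$ and tolerances $\e_i \leq 2^{-i}/N_i$ to be specified.
Call the final endomorphism $\kappa_i$, and the collars $\omega_s$, $s \in S_i$.
Put $y_i := \kappa_i(h)(1-\sum_{s \in S_i} \bar\omega_s) \geq 0$.
By the claim, there is $\delta_i>0$ such that
\begin{equation}\label{Small}
\tau(\beta(y_i)) < 2^{-i}/N_i
\end{equation}
for every $*$-homomorphism $\beta$ that is within $\delta_i$ of $\iota_i^\infty$ on $\{h',y_i\}$.

Let $\tilde\iota_i^j$ be the connecting maps of the system with $\tilde\iota_i^{i+1} := \iota_i^{i+1}\kappa_i$.
We make the choices as in an approximate intertwining.
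Let $h \in G_1$, and let $G_{i+1}$ contain the image of $G_i \cup \kappa_i(G_i) \cup \{h',y_i\}$.
For $j \leq i$, let $G_i$ also contain the images under $\iota_j^i$ and $\tilde\iota_j^i$ of the first $i$ terms of a fixed dense sequence in $B_j$.
Finally, arrange that $\sum_{j>i} \e_j < \delta_i$.
Then the limits
\[ \alpha_i := \lim_{j \to \infty} \iota_j^\infty \tilde\iota_i^j \colon B_i \to B \]
exist, and $\alpha_i$ is within $\sum_{j \geq i}\e_j$ of $\iota_i^\infty$ on $G_i$.
So the algebras $C_i := \alpha_i(B_i)$ increase and have dense union.
Moreover $\alpha_i = \beta_i\kappa_i$, where $\beta_i := \alpha_{i+1}\iota_i^{i+1}$ satisfies \eqref{Small}.

The dimension bound in (i) passes from $B_i$ to its quotient $C_i$.
Since $\|\tilde\iota_1^i(h)-\iota_1^i(h)\|<1$, every irreducible representation $\pi$ of $C_i$ has $\pi\alpha_1 \neq 0$.
Hence $\|\pi(\alpha_1(h))\|=1$, and (i) holds for the element $\alpha_1(h)$.

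The map $\beta_i\omega_s$ is a collar for $s$ along $\alpha_i$, with range in $C_{i+1}$.
Remove from $S_i$ those $s$ for which it is zero.
By the collar identity, each remaining $s$ vanishes on $\ker\alpha_i$, and so is a representation of $C_i$.
This gives (ii).

Finally, consider the positive functional
\[ \nu(c) := \tau\beta_i\Big(\kappa_i(c)\big(1-\sum_s \bar\omega_s\big)\Big) = \tau\alpha_i(c) - \sum_{s \in S_i} w'_s \Tr s(c) \]
on $B_i$, where $w'_s := \tau\beta_i\omega_s(\id \tens e_{11})$.
It is a trace, so $\|\nu\| \leq N_i\nu(h) < 2^{-i}$ by \eqref{Bounded} and \eqref{Small}.
Since $w'_s \leq w_s(\tau|_{C_i})$, we obtain (iii).
\end{proof}

These properties are preserved on passing to a subsequence.
Given such a system, we put
\[ \Delta := \{\lambda \in T(B) : \lambda(h)=1\} \quad \text{and} \quad |\pi| := \Tr \pi(h), \]
where $\pi$ is any finite-dimensional representation of an algebra containing $h$.
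Note that $|\pi| \geq 1$ if $\pi$ is an irreducible representation of some $C_j$.

\begin{lemma}\label{Tools}
In the situation of Proposition \ref{System}, suppose that $B$ is classifiable.
\begin{enumerate}
\item If $0 \neq c \in (C_i)_+$, then the minimum of $\rank \pi(c)$ over the irreducible representations $\pi$ of $C_j$ tends to $\infty$ with $j$. So does the minimum of $|\pi|$.
\item Let $s \in S_i$ and $\e>0$. For all large $j$ there is a collar $\omega$ for $s$ along $C_i \to C_j$ such that $\|\bar\omega\|=1$ and $\rank \pi(\bar\omega) \leq \e|\pi|$ for all finite-dimensional representations $\pi$ of $C_j$.
\item Let $0<\alpha<\beta$. There is a positive matrix $c$ over some $C_j$ such that $\alpha|\pi| \leq \rank \pi(c) \leq \beta|\pi|$ for all finite-dimensional representations $\pi$ of $C_j$.
\end{enumerate}
\end{lemma}

By restriction, the inequalities in (ii) and (iii) also hold for finite-dimensional representations of any algebra containing $C_j$.

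\begin{proof}
(i) The algebra $\overline{cBc}$ is infinite-dimensional.
So, given $m$, some $\overline{cC_jc}$ contains $m$ orthogonal nonzero positive elements.
As $B$ is simple, for large $j$ the ideal of $C_j$ generated by any one of them is at distance less than $1$ from $h$.
No irreducible representation $\pi$ of $C_j$ then annihilates any of them, so $\rank \pi(c) \geq m$.
For the second assertion, use $|\pi| \geq \frac12 \rank \pi((h-\frac12)_+)$.

(ii) Let $\omega_0$ be a nonzero collar for $s\colon C_i \to M_n$ with range in $C_{i+1}$, and let $v_0 := \omega_0(\id \tens e_{11})$.
For $j>i$, the map $\omega_0$ identifies $\overline{\bar\omega_0C_j\bar\omega_0}$ with $\overline{v_0C_jv_0} \tens M_n$.
Under this identification, $c \in C_i$ multiplies as $1 \tens s(c)$.
So each positive contraction $v \in \overline{v_0C_jv_0}$ defines a collar $f \tens a \mapsto f(v) \tens a$.

Let $N$ bound the dimensions of the irreducible representations of $C_{i+1}$, so that $\rank \pi(\bar\omega_0) \leq N|\pi|$.
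Take an integer $m \geq N/\e$.
By (i), for large $j$ the algebra $\overline{v_0C_jv_0}$ has an irreducible representation of dimension at least $m$.
By Glimm's lemma, it then contains $m$ orthogonal, mutually Cuntz equivalent, positive elements of norm one.
Take $v$ to be one of them.

(iii) By Theorem \ref{Known} (iv), there is $z \in \Cu(B)$ with $d_\lambda(z)=(\alpha+\beta)/2$ on $\Delta$.
By {\bf L1}, lower semicontinuity and compactness, there are a positive matrix $c_0$ over some $C_i$ and $\delta>0$ such that $[c_0] \leq z$ and $d_\lambda((c_0-2\delta)_+)>\alpha$ on $\Delta$.
Put $c:=(c_0-\delta)_+$, and choose continuous functions with
\[ 1_{(2\delta,\infty)} \leq f_1 \leq 1_{(\delta,\infty)} \leq f_2 \leq 1_{(0,\infty)}. \]
Then $\Tr \pi(f_1(c_0)) \leq \rank \pi(c) \leq \Tr \pi(f_2(c_0))$, while $\lambda(f_1(c_0))>\alpha$ and $\lambda(f_2(c_0))<\beta$ on $\Delta$.
Suppose the conclusion failed for an irreducible representation $\pi_j$ of $C_j$, for every large $j$.
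By \eqref{Bounded}, a subsequence of $|\pi_j|^{-1}\Tr \circ \pi_j$ would converge pointwise on $\bigcup C_j$ to some $\lambda \in \Delta$, which would violate one of these two inequalities.
\end{proof}

\section{Perforation in simple approximately subhomogeneous algebras with a given invariant}
\label{Perforation}

\begin{thm}\label{MainThm}
Let $B$ be a stably finite classifiable $C^*$-algebra.
Let $e \in (B \tens \K)_+$ be nonzero, with $d_\lambda(e)<\infty$ for all $\lambda \in T(B)$, and let $r \in (0,\infty]$.
Then there is a simple separable approximately subhomogeneous algebra $A$ of stable rank one, containing $B$ as a nondegenerate subalgebra, with the following properties.
\begin{enumerate}
\item The inclusion $B \to A$ induces an isomorphism of Elliott invariants and of Murray--von Neumann semigroups, and $A \tens \jsZ \cong B$.
\item For every $n \in \mathbb N$ there are $[a],[b] \in \Cu(A)$ and $k \in \mathbb N$ with
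\[ (k+1)[a] \leq k[b] \quad \text{and} \quad [a] \not\leq n[b]. \]
\item $\rc(\Cu(A),[e]) = r$.
\item If $r=\infty$, then $A \tens \K$ has a non-stable hereditary subalgebra $D$ such that $M_2(D)$ is stable.
\end{enumerate}
\end{thm}

By (i), $A$ is stably projectionless whenever $B$ is.
By (ii), $A$ is not $\jsZ$-stable \cite[Theorem 4.5]{Rordam:Z} and has infinite nuclear dimension \cite{Robert}.
In case (iv), $A$ fails the corona factorization property \cite{KN}.

\begin{cor}\label{Continuum}
Let $B$ be a stably finite classifiable algebra all of whose traces are bounded, such as $\W$, $\jsZ$ or a UHF algebra.
Then there are continuum many pairwise non-isomorphic, simple, separable, approximately subhomogeneous algebras of stable rank one with the Elliott invariant of $B$.
\end{cor}

\begin{proof}
Take $e$ strictly positive in $B$.
It is then strictly positive in $A$, so $\rc(\Cu(A),[e])$ depends only on the isomorphism class of $A$.
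\end{proof}

Until the last step of the proof of Theorem \ref{MainThm}, at the end of Section \ref{Radius}, we assume that $B$ is itself an inductive limit of cell algebras.

\subsection{Flag maps and the Euler class}
An \textbf{Euler pair} $(Y,\eta)$ consists of a closed connected smooth manifold $Y$, with a base point $*$, and a complex vector bundle $\eta$ over $Y$ whose Euler class $\eu(\eta) \in H^*(Y;\mathbb Q)$ is nonzero.
The zero bundle has Euler class $1$.
By the K\"unneth formula, a product of Euler pairs, with the direct sum of the pulled-back bundles, is an Euler pair.
The basic example is $S^2$ with the Hopf line bundle.

We identify bundles with projections in $C(Y) \tens \K$, and write $1_p$ for the trivial bundle of rank $p$.
For an Euler pair we have Villadsen's obstruction \cite{V1}:
\begin{equation}\label{Villadsen}
1_p \precsim \eta \dsum 1_q \quad \Longrightarrow \quad p \leq q.
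\end{equation}
Indeed, a complement of $1_p$ in $\eta \dsum 1_q$ has the same Chern classes as $\eta$, so its rank is at least that of $\eta$.

Let $(Y,\eta)$ be an Euler pair of rank $d$, and let $k \geq 0$.
We use two kinds of unital $*$-homomorphisms $\psi\colon C(Y) \to C(Y',M_k)$.
The \textbf{diagonal map} has $Y'=Y^k$ and
\[ \psi(f)(y_1,\dots,y_k) := \mathrm{diag}(f(y_1),\dots,f(y_k)). \]
For $k \geq d$, let $\Fl(d,k)$ be the manifold of $d$-tuples of orthogonal rank one projections in $M_k$.
It is connected, of dimension at most $2dk$.
The \textbf{flag map} has $Y' = Y^d \times \Fl(d,k)$ and
\[ \psi(f)(y_1,\dots,y_d,P_1,\dots,P_d) := \sum_{l=1}^d f(y_l)P_l + f(*)\Big(1-\sum_{l=1}^d P_l\Big). \]
For $k<d$ we define the flag map to be the diagonal map.
In all cases we give $Y'$ a base point whose $Y$-coordinates are all $*$, so that $\psi(f)(*)=f(*)1_k$.
For a flag map,
\begin{equation}\label{FlagBounds}
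\dim Y' \leq d\dim Y + 2dk, \qquad \rank \psi(f)(y') \leq d \ \text{ if } f(*)=0.
\end{equation}
More precisely, at a given $y'$ all such $\psi(f)(y')$ are supported on one subspace of dimension at most $d$.

\begin{lemma}\label{Euler}
If $\psi$ is a diagonal map or a flag map, then $(Y',\psi(\eta))$ is an Euler pair of rank $dk$.
\end{lemma}

\begin{proof}
For a diagonal map this is a product of Euler pairs.
For a flag map with $k \geq d$, we have
\[ \psi(\eta) \cong \bigoplus_{l=1}^d (\eta_l \tens L_l) \dsum Q^{\dsum d}. \]
Here $\eta_l$ is the pullback of $\eta$ from the $l$th copy of $Y$, while $L_l$ is the range of $P_l$ and $Q$ is the range of $1-\sum P_l$.
Now $\eu(\eta_l \tens L_l) = \sum_{j=0}^d c_j(\eta_l)c_1(L_l)^{d-j}$.
So the K\"unneth component of $\eu(\psi(\eta))$ in $H^{2d^2}(Y^d) \tens H^*(\Fl(d,k))$ is
\[ \eu(\eta)^{\times d} \times \eu(Q^{\dsum d}). \]
It remains to see that $\eu(Q^{\dsum d}) \neq 0$.

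The bundle $Q$ is pulled back from the quotient bundle on the Grassmannian of $d$-planes in $\C^k$.
The projection from $\Fl(d,k)$ to the Grassmannian is a flag bundle, so it is injective on cohomology.
Over the Grassmannian, the first $d$ basis vectors of $\C^k$ define a section of $Q^{\dsum d}$, which vanishes only at their span.
In the chart consisting of graphs of linear maps $T\colon \C^d \to \C^{k-d}$, this section is $T \mapsto -T$.
The zero is therefore transverse, and $\eu(Q^{\dsum d})$ is dual to a point.
\end{proof}

\subsection{Attaching cones to the building blocks}
For a pointed manifold $Y$, consider the reduced cone
\[ X := (Y \times [0,1])/(Y \times \{0\} \cup \{*\} \times [0,1]). \]
It is a finite CW complex of dimension at most $\dim Y+1$.
We identify $Y$ with the image of $Y \times \{1\}$, and denote the common base point by $*$.
The formula $t[y,u] := [y,tu]$, $t \in [0,1]$, contracts $X$ to $*$ and fixes $*$.

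Let $(C_i)$, $(S_i)$ and $h$ be as in Proposition \ref{System}, and write $n_s$ for the dimension of $s \in S_i$.
Given Euler pairs $(Y_s,\eta_s)$ for $s \in S_i$, with reduced cones $X_s$, define
\begin{equation}\label{Block}
A_i := \Big\{(c,(f_s)) \in C_i \dsum \bigoplus_{s \in S_i} C(X_s,M_{n_s}) : f_s(*)=s(c) \text{ for all } s\Big\}.
\end{equation}
We regard $C_i$ as a nondegenerate subalgebra of $A_i$ by taking the $f_s$ constant.
Let $q_i\colon A_i \to C_i$ be the first coordinate map, and let $I_i$ be its kernel.
Contracting the cones shows that the inclusion $C_i \to A_i$ is a homotopy equivalence, with inverse $q_i$.

The irreducible representations of $A_i$ are those that factor through $q_i$, together with the evaluations at points of the $X_s$.
An evaluation $\pi$ at a point of $X_s$ has $\pi(h)=s(h)$.
In particular, $h$ is full in $A_i$, and \eqref{Bounded} applies to $A_i$.

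The next lemma will give stable rank one.
Its first paragraph is the nilpotent matrix argument of \cite{EHT}, which goes back to R{\o}rdam.

\begin{lemma}\label{Invertible}
Let $X$ be a reduced cone, and let $F = F_1 \dsum \cdots \dsum F_m \dsum F_0 \in C(X,M_n)$ be block diagonal.
Suppose that $F_1,\dots,F_m$ have size at most $L$, and that $F_0$ is constant and has at least $L$ singular values less than $\delta$.
Let $z \in M_n$ be invertible, with $\|z-F(*)\|<\delta$.
Then there is an invertible $F'' \in C(X,M_n)$ with $F''(*)=z$ and $\|F''-F\|<4\delta$.
\end{lemma}

\begin{proof}
After multiplying $F$ and $z$ on both sides by constant unitaries, we may assume that $F_0$ is positive and diagonal, with its last $L$ entries less than $\delta$.
Replace these entries by $0$, and call the resulting function $G$.
Its $(p,q)$ entry vanishes unless $|p-q|<L$ and $p \leq n-L$.
Let $U$ be the unitary that shifts the basis of $\C^n$ cyclically forward by $L$ places.
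Then $UG$ is strictly lower triangular.
So $F' := G+\delta U^*$ is invertible, and $\|F'-F\|<2\delta$.

The open ball of radius $2\delta$ about $F(*)$ contains $z$ and $F'(*)$.
They are joined by a path $\Gamma$ of invertibles in this ball, since the determinant has finitely many zeros on a complex line through them.
The set
\[ O := \{x \in X : \|F(tx)-F(*)\|<\delta \text{ for all } t \in [0,1]\} \]
is an open neighbourhood of $*$.
Choose a continuous $\chi\colon X \to [0,2]$ with $\chi(*)=0$ and $\chi=2$ outside $O$.
Put $F''(x) := \Gamma(\chi(x))$ where $\chi \leq 1$, and $F''(x) := F'((\chi(x)-1)x)$ where $\chi \geq 1$.
This function has the required properties.
\end{proof}

\subsection{The construction}\label{Construction}
We first fix the parameters.
Take a compact metrizable base of $T(B)$, and a sequence $(\tau_n)$ in it such that the points $(\tau_n,d_{\tau_n}(e))$ are dense in the graph of $\lambda \mapsto d_\lambda(e)$.
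Apply Proposition \ref{System} to $\tau := \sum_n 2^{-n}\tau_n$.
Call $\lambda \in \Delta$ \textbf{admissible} if $\lambda \leq K\tau$ for some constant $K$.
Each $\tau_n/\tau_n(h)$ is admissible, and therefore
\begin{equation}\label{Mu}
\mu := \min_{\lambda \in \Delta} d_\lambda(e) = \inf\{d_\lambda(e) : \lambda \text{ admissible}\} > 0.
\end{equation}
Set $R_i := r\mu$ for all $i$ if $r<\infty$, and $R_i := 3i$ if $r=\infty$.

We shall construct algebras $A_i$ as in \eqref{Block}, with
\[ \rank \eta_s = d_s := \lfloor R_i|s| \rfloor \qquad (s \in S_i), \]
together with $*$-homomorphisms $\phi_i^{i+1}\colon A_i \to A_{i+1}$ that extend the inclusions $C_i \to C_{i+1}$.
We pass to a subsequence of $(C_i)$ as we go.
For $s \in S_1$, let $Y_s := (S^2)^{d_s}$, and let $\eta_s$ be the sum of the Hopf bundles of the factors.

Suppose that $A_i$ has been constructed, and let $L$ be the largest dimension of its irreducible representations.
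The next stage depends on a nonzero $g \in (A_i)_+$, an element $y \in A_i^\sim$ and a number $\delta>0$.
These are specified in Section \ref{Simplicity}.

\medskip
\emph{Step 1: a map from $A_i$ to $B$.}
By Lemma \ref{Tools} (ii), there are collars $\omega_s$ for $s \in S_i$, with values in some $C_j$, such that $\|\bar\omega_s\|=1$ and
\begin{equation}\label{Thin}
\sum_{s \in S_i} \rank \pi(\bar\omega_s) \leq 2^{-i}|\pi|
\end{equation}
for all finite-dimensional representations $\pi$ of $C_j$.
Write $g=(c_g,(g_s))$, and choose $x_s \in X_s$ so that $g_s(x_s) \neq 0$ unless $g_s=0$.
Define $\theta\colon A_i \to C_j$ by
\[ \theta(c,(f_s)) := c + \sum_{s \in S_i} \omega_s\big(t \mapsto f_s(tx_s)-s(c)\big). \]
The collar identities and the orthogonality of the collars show that $\theta$ is a $*$-homomorphism.
It is the identity on $C_i$, and it maps $I_i$ into the hereditary subalgebra generated by $\sum_s \bar\omega_s$.

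Moreover $\theta(g) \neq 0$.
Indeed, if $g_s \neq 0$, then $\theta(g)\bar\omega_s = \omega_s(t \mapsto t\,g_s(tx_s))$, which is nonzero because $1$ is in the spectrum of $\bar\omega_s$.
If all the $g_s$ vanish, then $\theta(g)=c_g \neq 0$.

\medskip
\emph{Step 2: the choice of $C_{i+1}$.}
Delete finitely many terms after $C_i$ and renumber, so that $\theta(A_i) \subseteq C_{i+1}$, the collars take values in $C_{i+1}$, and every irreducible representation $\pi$ of $C_{i+1}$ satisfies
\begin{align}
\rank \pi(\theta(g)) &\geq L, \label{Full}\\
2^{-i}|\pi| &\geq 3 + \sum_{s \in S_i} \big((L+d_s)n_s + d_s\dim Y_s\big). \label{Large}
\end{align}
This is possible by Lemma \ref{Tools} (i).
As $B$ has stable rank one, we may also require that
\begin{equation}\label{BaseInv}
\|z-\theta(y)\|<\delta \quad \text{for some invertible } z \in C_{i+1}^\sim.
\end{equation}

\medskip
\emph{Step 3: the new Euler pairs.}
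Fix $s' \in S_{i+1}$.
For $s \in S_i$, let $k_{s's}$ be the multiplicity of $sq_i$ in $s'\theta$ minus $L$, or $0$ if this is negative.
In a suitable orthonormal basis,
\begin{equation}\label{Decomp}
s'\theta = \bigoplus_{s \in S_i} (sq_i)^{\dsum k_{s's}} \dsum \rho_{s'} \dsum 0,
\end{equation}
where $\rho_{s'}$ is a nondegenerate representation of $A_i$.
We have
\begin{equation}\label{RhoFull}
\rank \rho_{s'}(g) \geq L.
\end{equation}
For if $k_{s's}>0$ and $sq_i(g) \neq 0$ for some $s$, then $\rho_{s'}$ contains $L$ copies of $sq_i$; and otherwise \eqref{RhoFull} follows from \eqref{Full}.

Let $\psi_{s's}\colon C(Y_s) \to C(Y_{s's},M_{k_{s's}})$ be the flag map of $(Y_s,\eta_s)$ if $i$ is odd, and the diagonal map if $i$ is even.
Evaluating \eqref{Decomp} at $h$ gives $\sum_s k_{s's}d_s \leq R_i|s'|$.
Hence
\begin{equation}\label{Spheres}
m_{s'} := d_{s'} - \sum_s k_{s's}d_s
\end{equation}
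is nonnegative.
Let $\zeta_{s'}$ be the sum of the Hopf bundles over $(S^2)^{m_{s'}}$, and put
\[ Y_{s'} := \prod_{s \in S_i} Y_{s's} \times (S^2)^{m_{s'}}, \qquad \eta_{s'} := \bigoplus_{s \in S_i} \psi_{s's}(\eta_s) \dsum \zeta_{s'}. \]
By Lemma \ref{Euler}, this is an Euler pair of rank $d_{s'}$.
These pairs define $A_{i+1}$.

\medskip
\emph{Step 4: the connecting map.}
Let $a=(c,(f_s)) \in A_i$.
For $u \in [0,1]$, let $f_s^u := f_s([\,\cdot\,,u]) \in C(Y_s,M_{n_s})$.
For $\xi \in Y_{s'}$, with coordinates $\xi_s \in Y_{s's}$, put
\begin{equation}\label{Phi}
f_{s'}([\xi,u]) := \bigoplus_{s \in S_i} (\psi_{s's} \tens \id_{M_{n_s}})(f_s^u)(\xi_s) \dsum \rho_{s'}(a) \dsum 0.
\end{equation}
If $u=0$ or $\xi=*$, the right side is $s'\theta(a)$, by \eqref{Decomp}.
So $f_{s'}$ is a continuous function on $X_{s'}$, and
\[ \phi_i^{i+1}(a) := (\theta(a),(f_{s'})) \]
defines a $*$-homomorphism $A_i \to A_{i+1}$.
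If $a \in C_i$, then \eqref{Phi} is constant and $\phi_i^{i+1}(a)=a$.

\medskip
This completes the induction.
Let $A := \varinjlim (A_i,\phi_i^j)$.
It is separable and approximately subhomogeneous, and it contains $B$ as a nondegenerate subalgebra.
We omit the maps $\phi_i^j$ and $\phi_i^\infty$ from the notation when no confusion can arise.

\begin{lemma}\label{Odd}
Let $i$ be odd.
\begin{enumerate}
\item If $\pi$ is an irreducible representation of $A_{i+1}$, then the essential subspace of $\pi\phi_i^{i+1}(I_i)$ has dimension at most $2^{1-i}|\pi|$.
\item For $s' \in S_{i+1}$, we have $\dim X_{s'} \leq (2R_{i+1}+2^{-i})|s'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\pi$ factors through $q_{i+1}$, then \eqref{Thin} gives the bound $2^{-i}|\pi|$.
Otherwise $\pi\phi_i^{i+1}$ is given by \eqref{Phi}.
The summand $\rho_{s'}$ contributes at most $2^{-i}|s'|$, by \eqref{Thin}.
The other summands contribute at most $\sum_s d_sn_s \leq 2^{-i}|s'|$, by \eqref{FlagBounds} and \eqref{Large}.

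(ii) By \eqref{FlagBounds} and \eqref{Spheres}, $\dim X_{s'} \leq 1+\sum_s d_s\dim Y_s + 2d_{s'}$. Now use \eqref{Large}.
\end{proof}

\subsection{Simplicity, stable rank and the invariant}\label{Simplicity}
We now specify $g$, $y$ and $\delta$.
When $A_k$ has been constructed, we make two countable lists.
The first consists of the elements $(a-\frac12)_+$, for $a$ in a dense subset of $(A_k)_+$.
The second consists of the pairs $(y,\delta)$, where $y$ runs through a dense subset of $A_k^\sim \setminus A_k$ and $\delta$ is a positive rational smaller than the modulus of the scalar part of $y$.
By a diagonal enumeration, we assign to each item of the first list its own odd step $i \geq k$, and to each item of the second list its own even step $i \geq k$.

At an odd step, $g$ is the image in $A_i$ of the assigned item, and $y=1$, $\delta=1$.
At an even step, $(y,\delta)$ is the image of the assigned pair, and $g := (\delta-(y^*y)^{1/2})_+ \in A_i$.
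If this gives $g=0$, we use $g=h$ instead.
At a step with no assigned item we use $g=h$, $y=1$, $\delta=1$.

\begin{prop}\label{Simple}
The algebra $A$ is simple and has stable rank one.
\end{prop}

\begin{proof}
By \eqref{Full} and \eqref{RhoFull}, at every step $\phi_i^{i+1}(g)$ is full in $A_{i+1}$.
A nonzero ideal $J$ of $A$ contains an element $\phi_k^\infty(b)$ of norm one, with $b \in (A_k)_+$.
If $a \geq 0$ and $\|a-b\|<\frac14$, then the image of $(a-\frac12)_+$ is a nonzero element of $J$.
One such element was used as $g$ at some step.
So $J$ contains $h$, which is full in every $A_j$, and therefore $J=A$.

For the stable rank, it suffices to show that at an even step $\phi_i^{i+1}(y)$ is within $4\delta$ of an invertible element.
If $(\delta-(y^*y)^{1/2})_+=0$, then $y$ is invertible, because $A_i^\sim$ is finite.
Otherwise, by \eqref{RhoFull}, each $\rho_{s'}(y)$ has at least $L$ singular values less than $\delta$.
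Since the maps $\psi_{s's}$ are diagonal, the component of $\phi_i^{i+1}(y)$ over $X_{s'}$ has the form required in Lemma \ref{Invertible}.
Apply that lemma with the matrix $s'(z)$, where $z$ is as in \eqref{BaseInv}.
The resulting functions, together with $z$, form an invertible element of $A_{i+1}^\sim$ within $4\delta$ of $\phi_i^{i+1}(y)$.
\end{proof}

\begin{prop}\label{Invariant}
The inclusion $B \to A$ induces isomorphisms on $K_0$, on $K_1$, on the Murray--von Neumann semigroup, and on the topological cone of traces.
\end{prop}

\begin{proof}
The first three functors are continuous and homotopy invariant, and each $C_i \to A_i$ is a homotopy equivalence.

Let $\lambda \in T(A)$ with $\lambda(h)=1$.
For odd $j$, the restriction of $\lambda\phi_j^\infty$ to $I_j$ has norm at most $2^{1-j}$, by Lemma \ref{Odd} (i).
So for $a \in A_k$ and odd $j \geq k$,
\[ |\lambda(a)-\lambda(q_j\phi_k^j(a))| \leq 2^{2-j}\|a\|. \]
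Thus $\lambda$ is determined by $\lambda|_B$.

Conversely, let $\lambda_0 \in \Delta$.
For fixed $k$, the traces $\lambda_0q_j\phi_k^j$ on $A_k$ agree with $\lambda_0$ on $C_k$, and they are uniformly bounded by \eqref{Bounded}.
Along a subsequence of the indices $j$ they converge pointwise for every $k$.
The limits are compatible, so they define a trace on $A$ that extends $\lambda_0$.
Restriction is therefore a continuous affine bijection between compact bases of the two cones.
\end{proof}

From now on we regard the elements of $\Delta$ as traces on $A$.

\subsection{Perforation}
For a positive matrix $b$ over $A_i$ and $s \in S_i$, let $b_s$ be the restriction to $Y_s$ of the component of $b$ over $X_s$.
Let $\df_s(b)$ be the least integer $p \geq 0$ with $b_s \precsim \eta_s \dsum 1_p$.
For $\lambda \in \Delta$, write $w_s := w_s(\lambda|_{C_i})$, and define the \textbf{defect} of $b$ by
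\[ D_i^\lambda(b) := \sum_{s \in S_i} w_s \df_s(b). \]
The next result says that, in comparisons with elements of $B$, the element $b$ counts for little more than its defect.

\begin{prop}\label{Obstruction}
Let $\lambda \in \Delta$ satisfy $\lambda \leq K\tau$, and let $b \in (A_i \tens M_N)_+$.
\begin{enumerate}
\item If $b'$ is a positive matrix over $A_{i+1}$ with $b'_{s'} \precsim \zeta_{s'}$ for all $s' \in S_{i+1}$ (for instance $b'=0$), then
\[ D_{i+1}^\lambda(\phi_i^{i+1}(b) \dsum b') \leq D_i^\lambda(b) + N(K+2)2^{-i}. \]
\item If $x,y \in \Cu(B)$ and $x \leq [b]+y$ in $\Cu(A)$, then
\[ d_\lambda(x) \leq d_\lambda(y) + D_i^\lambda(b) + N(K+2)2^{1-i}. \]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The map $\psi_{s's}$ sends $\eta_s \dsum 1_p$ to $\psi_{s's}(\eta_s) \dsum 1_{pk_{s's}}$.
So \eqref{Phi}, with $u=1$, gives
\[ \df_{s'}(\phi_i^{i+1}(b) \dsum b') \leq \sum_{s \in S_i} k_{s's}\df_s(b) + N\dim\rho_{s'}. \]
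We multiply by $w_{s'}$ and sum over $s' \in S_{i+1}$.
On $C_i$ we have $s'\theta=s'$ and $\sum_{s'} w_{s'}\Tr \circ s' \leq \lambda$.
Hence
\[ \sum_{s'} w_{s'}k_{s's} \leq w_s \quad \text{and} \quad \sum_{s'} w_{s'}|s'| \leq 1. \]
It remains to show that $\sum_{s'} w_{s'}\dim\rho_{s'} \leq (K+2)2^{-i}$.

The irreducible summands of $\rho_{s'}$ are of three kinds.
Those that are nonzero on $I_i$ have total dimension at most $2^{-i}|s'|$, by \eqref{Thin}.
Those of the form $sq_i$ with $s \in S_i$ have total dimension at most $L\sum_s n_s \leq 2^{-i}|s'|$, by \eqref{Large}.
The rest add up to $\sigma_{s'}q_i$, where $\sigma_{s'}$ is a representation of $C_i$ disjoint from the members of $S_i$.
The trace $\nu := \sum_{s'} w_{s'}\Tr \circ \sigma_{s'}$ is dominated by $\lambda|_{C_i}$, and so $\nu = \nu^{S_i} \leq K(\tau|_{C_i})^{S_i}$.
By Proposition \ref{System} (iii),
\[ \sum_{s'} w_{s'}\dim\sigma_{s'} = \|\nu\| \leq K2^{-i}. \]
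Adding the three contributions proves (i).

(ii) By {\bf L1}, it suffices to prove the bound for $d_\lambda(a')$, where $a'=(a-\delta)_+$, $\delta>0$, and $a \in (C_k \tens M_m)_+$ satisfies $[a] \ll x$.
By {\bf L1} again, there is a positive matrix $c$ over some $C_j$ with $[c] \leq y$ and $[a] \leq [b]+[c]$ in $\Cu(A)$.
By {\bf L2}, $a' \precsim \phi_i^j(b) \dsum c$ over $A_j$, for all large $j$.
Restrict this to $Y_s$, for $s \in S_j$.
Since $a'$ and $c$ are constant there, \eqref{Villadsen} gives
\[ \rank s(a') \leq \df_s(\phi_i^j(b)) + \rank s(c). \]
Multiply by $w_s$ and sum over $S_j$.
As $\|(\lambda|_{C_j})^{S_j}\| \leq K2^{-j}$, we get
\[ d_\lambda(a') - mK2^{-j} \leq D_j^\lambda(\phi_i^j(b)) + d_\lambda(c). \]
Now apply (i) repeatedly, and let $j \to \infty$.
\end{proof}

On the other hand, elements of defect zero can have large trace.

\begin{lemma}\label{Cutoff}
Let $i$ be odd, let $n \geq 1$, and let $c \in (C_i \tens M_N)_+$ satisfy $n\rank s(c) \leq R_i|s|$ for all $s \in S_i$.
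Then there is $b \in (A_i \tens M_N)_+$ such that $\df_s(b^{\dsum n})=0$ for all $s \in S_i$, and
\[ \rank \pi(\phi_i^{i+1}(b)) \geq \rank \pi(c) - N2^{1-i}|\pi| \]
for every irreducible representation $\pi$ of $A_{i+1}$.
\end{lemma}

\begin{proof}
Choose continuous functions $\chi_s\colon X_s \to [0,1]$ with $\chi_s(*)=1$, such that $\eta_s$ is trivial over the support of $\chi_s|_{Y_s}$.
Put $b := (c,(\chi_s\,s(c))_s)$.
Since $n\rank s(c) \leq d_s$, we have $b_s^{\dsum n} \precsim \eta_s$.
Since $b-c \in I_i \tens M_N$, the rank estimate follows from Lemma \ref{Odd} (i).
\end{proof}

\begin{prop}\label{Perforated}
For every $n \geq 1$ there are $[a],[b] \in \Cu(A)$ and $k$ such that $(k+1)[a] \leq k[b]$ and $[a] \not\leq n[b]$.
\end{prop}

\begin{proof}
Put $\alpha := R_1/(4n)$.
By Lemma \ref{Tools} (iii), there are $a,c \in (C_j \tens M_N)_+$, for some $j$ and $N$, with
\[ \alpha|\pi| \leq \rank \pi(a) \leq 2\alpha|\pi|, \qquad 3\alpha|\pi| \leq \rank \pi(c) \leq 4\alpha|\pi| \]
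for all finite-dimensional $\pi$.
Fix an admissible $\lambda \leq K\tau$, and an odd $i \geq j$ with $nN(K+2)2^{1-i}<\alpha$.
Let $b$ be given by Lemma \ref{Cutoff}.
Since $d_\lambda(a) \geq \alpha$, Proposition \ref{Obstruction} (ii), applied to $b^{\dsum n}$, shows that $[a] \not\leq n[b]$.

For every irreducible representation $\pi$ of $A_{i+1}$ we have $\rank \pi(b) > \rank \pi(a)$.
Hence
\[ k\rank \pi(b) - (k+1)\rank \pi(a) \geq k-\rank \pi(a), \]
which tends to $\infty$ with $k$, uniformly in $\pi$.
By Theorem \ref{TomsThm}, $(k+1)[a] \leq k[b]$ for large $k$.
\end{proof}

\section{Dimension growth and the radius of comparison}
\label{Radius}

At the even-numbered stages, Lemma \ref{Odd} (ii) says that the dimension of $X_s$ is asymptotically at most twice the rank of $\eta_s$.
So the upper bound for the radius of comparison that comes from dimension matches the lower bound that comes from the Euler class.

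\begin{prop}\label{RC}
We have $\rc(\Cu(A),[e])=r$.
\end{prop}

\begin{proof}
We first show that {\bf RC} fails for every $r' \in (0,r)$.
By \eqref{Mu}, there are an admissible $\lambda_0 \leq K\tau$ and numbers $R,\e>0$ such that $r'd_{\lambda_0}(e)+4\e<R$ and $R \leq R_i$ for all large $i$.
By Lemma \ref{Tools} (iii), there is $c \in (C_j \tens M_N)_+$ with $(R-\e)|\pi| \leq \rank \pi(c) \leq R|\pi|$.
Choose an odd $i \geq j$ with $R \leq R_i$ and $N(K+2)2^{1-i}<\e$.
Let $b$ be given by Lemma \ref{Cutoff}, with $n=1$.
Then $d_\lambda(b) \geq R-2\e$ for all $\lambda \in \Delta$.

By Theorem \ref{Known} (iv), there are $x,y \in \Cu(B)$ with $d_\lambda(x)=R-3\e$ and $d_\lambda(y)=r'd_\lambda(e)$ on $\Delta$.
Thus
\[ d_\lambda(x)+r'd_\lambda(e) < d_\lambda([b]+y) \qquad (\lambda \in \Delta). \]
But $d_{\lambda_0}(x) > d_{\lambda_0}(y)+\e$, so $x \not\leq [b]+y$ by Proposition \ref{Obstruction} (ii).

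Now let $r<r'<\infty$; we show that {\bf RC} holds for $r'$.
Put $R' := r'\mu$.
If $x,y \in \Cu(A)$ satisfy the hypothesis of {\bf RC}, then
\begin{equation}\label{Gap}
d_\lambda(x)+R' < d_\lambda(y) \qquad (\lambda \in \Delta).
\end{equation}
Write $y=\sup_j [b_j]$ as in {\bf L1}.
Let $a$ be a positive matrix over some $A_k$ with $[a] \leq x$, and let $a' := (a-\delta)_+$, where $\delta>0$.
It suffices to prove that $[a'] \leq y$.

We claim that for all large $j$, every irreducible representation $\pi$ of $A_j$ satisfies
\begin{equation}\label{RankGap}
\rank \pi(a') + R'|\pi| \leq \rank \pi(b_j).
\end{equation}
Suppose that this fails for $\pi_j$, for infinitely many $j$.
By \eqref{Bounded}, we may assume that $|\pi_j|^{-1}\Tr \circ \pi_j$ converges pointwise on each $A_l$ to some $\lambda \in \Delta$.
Choose a continuous function $f$ with $1_{(\delta,\infty)} \leq f \leq 1_{(0,\infty)}$.
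For each $l$,
\[ d_\lambda(b_l) \leq \liminf_j \frac{\rank \pi_j(b_l)}{|\pi_j|} \leq \liminf_j \frac{\rank \pi_j(b_j)}{|\pi_j|} \leq \lambda(f(a))+R' \leq d_\lambda(x)+R'. \]
Letting $l \to \infty$ contradicts \eqref{Gap}, and the claim follows.

Take a recursive subhomogeneous decomposition of $C_j$ by spaces of dimension at most $3$.
Attaching the spaces $X_s$, $s \in S_j$, along their base points gives a decomposition of $A_j$.
Let $j$ be large and even.
Since $R'>r\mu=R_j$, Lemma \ref{Odd} (ii) gives $\frac12\dim X_s \leq R'|s|$.
By \eqref{Large}, $\frac32 \leq R'|\pi|$ for every irreducible representation $\pi$ of $C_j$.
So \eqref{RankGap} and Theorem \ref{TomsThm} yield $a' \precsim b_j$, as required.
\end{proof}

When $r=\infty$, each stage has many new spheres.
We use their Hopf bundles as in R{\o}rdam's example of a non-stable algebra whose $2 \times 2$ matrices are stable \cite{Rordam:stable}.
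Write $\infty$ for the largest element of $\Cu(A)$.

\begin{prop}\label{CFP}
If $r=\infty$, then there is $z \in \Cu(A)$ with $z \neq \infty$ and $2z=\infty$.
\end{prop}

\begin{proof}
Let $v := (h-\frac12)_+$.
For $i \geq 2$ and $s \in S_i$, \eqref{Spheres} gives
\[ m_s \geq 3|s|-1 \geq 2|s| \geq \rank s(v). \]
So we can write $s(v)=\sum_{l=1}^p t_lP_l$, with orthogonal rank one projections $P_l$, numbers $t_l>0$, and $p \leq m_s$.
Identify $S^2$ with the set of rank one projections in $M_2$, with base point $e_{11}$.
Let $H_l\colon Y_s \to M_2$ be the $l$th coordinate in the factor $(S^2)^{m_s}$.
Define $b_i \in (A_i \tens M_2)_+$ to have first coordinate $v \tens e_{11}$ and, over $X_s$, the component
\[ [\xi,u] \mapsto \sum_{l=1}^p t_lP_l \tens \big(uH_l(\xi)+(1-u)e_{11}\big). \]
The two diagonal entries of $b_i$ add up to $v$, so $[v] \leq 2[b_i]$.
As $A$ is simple, $z := \sum_{i \geq 2}[b_i]$ satisfies $2z=\infty$.

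Fix an admissible $\lambda \leq K\tau$.
We have $(b_i)_s \precsim \zeta_s$ for $s \in S_i$.
The element $\bar b_j := b_2 \dsum \cdots \dsum b_j$ is a matrix of size at most $2j$ over $A_j$.
By Proposition \ref{Obstruction} (i) and induction,
\[ D_j^\lambda(\bar b_j) \leq (K+2)\sum_{l<j} 2l\,2^{-l}. \]
By Proposition \ref{Obstruction} (ii), every $x \in \Cu(B)$ with $x \leq [\bar b_j]$ therefore satisfies
\[ d_\lambda(x) \leq (K+2)\sum_{l \geq 1} 2l\,2^{-l} = 4(K+2). \]
If $z=\infty$, then for each $n$ the element $x=n[(v-\frac14)_+]$ satisfies $x \ll z$, and so lies below some $[\bar b_j]$.
This is impossible for large $n$, since $d_\lambda((v-\frac14)_+)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $B$ now be arbitrary.
By Theorem \ref{Known} (ii), we may write $B=\overline{b(B_0 \tens \K)b}$, where $B_0$ is a classifiable inductive limit of cell algebras and $b \in (B_0 \tens \K)_+$.
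Carry out the construction for $B_0$, with the element of $\Cu(B_0)$ corresponding to $[e]$.
Call the result $A_0=\varinjlim A_i$, and put
\[ A := \overline{b(A_0 \tens \K)b}. \]
Then $B$ is a nondegenerate subalgebra of $A$, and $A$ is stably isomorphic to $A_0$.
By Propositions \ref{Simple}, \ref{Perforated} and \ref{RC}, $A$ is simple, has stable rank one, and satisfies (ii) and (iii).

We shall use the fact that over an algebra of stable rank one, countably generated Hilbert modules with the same Cuntz class are isomorphic \cite[Theorem 3]{CEI}.
For (iv), let $D$ be the hereditary subalgebra of $A \tens \K$ generated by a representative of the class $z$ of Proposition \ref{CFP}.
Since $2z=\infty$, we have $M_2(D) \cong A \tens \K$.
If $D$ were stable, then $z=2z$, which is false.

To see that $A$ is approximately subhomogeneous, write $[b]=\sup_i [a_i]$ as in {\bf L1}.
Choose $\delta_i>0$ so that $a_i' := (a_i-\delta_i)_+$ satisfies $a_i \precsim a'_{i+1}$ over $A_{i+1}$.
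Then $a_i'=x_i^*x_i$ for some $x_i \in A_{i+1} \tens \K$, with $x_ix_i^*$ in the hereditary subalgebra generated by $a'_{i+1}$.
The polar parts of the $x_i$ embed the Hilbert modules $\overline{a_i'(A_0 \tens \K)}$ isometrically into one another.
Their inductive limit has class $[b]$, so its algebra of compact operators is isomorphic to $A$.
This algebra is also the inductive limit of the subhomogeneous algebras $\overline{a_i'(A_i \tens \K)a_i'}$, under the maps induced by the $x_i$.

It remains to prove (i).
By Proposition \ref{Invariant} and Morita invariance, the inclusion $B \to A$ induces isomorphisms on the $K$-groups, the Murray--von Neumann semigroups and the cones of traces.
These respect the pairing.
They also respect the norms of traces, which equal $d_\lambda(b)$ on both sides.
For the scale of $K_0$, let $p \in B_0 \tens \K$ be a projection with $p \precsim b$ over $A_0$; we need $p \precsim b$ over $B_0$.
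If $0$ is not an accumulation point of the spectrum of $b$, then $A$ and $B$ have a common unit, and we use the isomorphism of Murray--von Neumann semigroups.
Otherwise both algebras are nonunital, and $p \precsim (b-\delta)_+$ for some $\delta>0$.
Then $d_\lambda(p)<d_\lambda(b)$ for all $\lambda \neq 0$, and we use strict comparison in $B_0$.

Finally, tensoring with $\jsZ$ does not change the $K$-groups, the traces, their norms or the pairing.
For a stably finite classifiable algebra these data, together with the class of the unit if there is one, determine the order and the scale of $K_0$.
So the classifiable algebras $A \tens \jsZ$ and $B$ have the same Elliott invariant.
They are isomorphic by Theorem \ref{Known} (i).
\end{proof}

\begin{remark*}
\begin{enumerate}
\item The range of $B$ and $r$ in Theorem \ref{MainThm} cannot be enlarged.
If $A$ is any simple separable approximately subhomogeneous algebra, then $A \tens \jsZ$ is stably finite and classifiable.
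The remaining value $r=0$ is attained by $B$ itself, and it is incompatible with Theorem \ref{MainThm} (ii).
\item If $B$ is approximately finite-dimensional, we can take $B_0=B$ and finite-dimensional $C_i$.
The algebras \eqref{Block} are then direct sums of homogeneous algebras, so $A$ is approximately homogeneous.
\item Real rank zero cannot be added to the conclusion, even for the CAR algebra.
It would make every element of $\Cu(A)$ an increasing supremum of classes of projections.
Almost unperforation would then pass from the Murray--von Neumann semigroup of $B$ to $\Cu(A)$.
\item Corollary \ref{Continuum} uses the boundedness of the traces to single out $[e]$.
For an algebra such as $B=\W \tens \K$, we do not claim that different finite values of $r$ give non-isomorphic algebras.
\end{enumerate}
\end{remark*}

\end{document}
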